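\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[colorlinks=true]{hyperref}
\counterwithin{equation}{subsection}
\counterwithout{subsection}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{intro-theorem}{Theorem}
\expandafter\renewcommand\csname theintro-theorem\endcsname{\Alph{intro-theorem}}
\newtheorem{intro-corollary}[intro-theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Cmod}{\mathcal{C}}
\newcommand{\Kmod}{\mathcal{K}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\at}{\widetilde{\alpha}}
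\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\sExt}{\mathscr{E}\!xt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Hodge filtration, monodromy, and analytic spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the bound of Musta\c{t}\u{a} and Popa for the generation level of the Hodge filtration on twisted localizations along a hypersurface. The new bound involves the analytic spread of the Jacobian ideal and the cokernel of the monodromy logarithm on the top cohomology of Milnor fibers. It gives the optimal constant for every isolated singularity. For arbitrary hypersurfaces we also give exact formulas for the generation level, in terms of the microlocal $V$-filtration, and for the range of local vanishing for log forms, in terms of projective dimensions of Hodge ideals.
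\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth irreducible complex variety of dimension $n$, and let $f$ be a nonzero regular function on $X$ defining a singular, not necessarily reduced, hypersurface $D$. For rational $\alpha\in(0,1]$, the $\Dmod_X$-module $\Mmod(f^{-\alpha})=\shO_X[1/f]f^{-\alpha}$ carries a Hodge filtration $F_p$, $p\ge 0$. For $\alpha=1$ this module is $\shO_X(*D)$. Its \emph{generation level} $\gl(f,\alpha)$ is the least $q\ge 0$ such that
$$F_1\Dmod_X\cdot F_{p-1}\Mmod(f^{-\alpha})=F_p\Mmod(f^{-\alpha})\quad\text{for all}\quad p>q.$$

Let $\at_f$ be the minimal exponent, so that $-\at_f$ is the largest root of the reduced Bernstein--Sato polynomial $\widetilde b_f(s)$. The main theorem of Musta\c{t}\u{a} and Popa in \cite{MP4} says that for reduced $D$
\begin{equation*}\tag{$*$}
\gl(f,\alpha)\le n-\lceil\at_f+\alpha\rceil=\lfloor (n-\at_f)-\alpha\rfloor .
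\end{equation*}
Equality holds for isolated quasihomogeneous singularities, by Saito \cite{Sai09} and Zhang \cite{Zha}. It fails for normal crossing divisors in general, and Saito observed in \cite{Sai09} that it can fail for semiquasihomogeneous singularities. Analogues of $(*)$ have since been proved for local complete intersections \cite{CDM}, for the steps of the weight filtration \cite{Dak}, and for the microlocal $V$-filtration \cite{JKSY}. All are governed by the difference between $n$ and a minimal exponent. The purpose of this paper is to improve the constant $n-\at_f$ itself, and to find out how far it can be improved.

\medskip\noindent
{\bf The generation bound.}
Three invariants enter the statement. Let $J=(f,\partial_1f,\ldots,\partial_nf)$ be the Jacobian ideal of $D$. The first invariant is its \emph{analytic spread}
$$\ell_D=\max_{x\in D}\ \dim\bigoplus_{k\ge0}J^k/\mathfrak m_xJ^k\ \le\ n .$$
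Thus $\ell_D\le \ell$ if and only if $J$ is locally integral over a subideal with $\ell$ generators.

Next, for $x\in D$ let $H_x=\widetilde H^{n-1}(F_x,\CC)$ be the top reduced cohomology of the Milnor fiber, with its mixed Hodge structure, and let $N$ be the logarithm of the unipotent part of the monodromy. We call $\beta\in\QQ$ a \emph{primitive exponent} of $f$ if, for some $x$,
$$\Gr_F^{\lfloor n-\beta\rfloor}(H_x/NH_x)_\lambda\neq0,\quad\text{where}\quad\lambda=e^{-2\pi i\beta}$$
and the subscript denotes a monodromy eigenspace. The conventions are those of \cite[\S2.2]{JKSY}: for an isolated singularity, using $H_x$ in place of $H_x/NH_x$ gives the spectral numbers. Let $\sigma_f$ be the largest primitive exponent, or $-\infty$ if there is none.

Finally, let $(\Vt^\beta)_{\beta\in\QQ}$ be Saito's microlocal $V$-filtration on $\shO_X$; see \S\ref{scn:V}. Let $\kappa_f$ be the least $\gamma$ such that
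$$K^\gamma=\ker\big(f\colon \Gr_{\Vt}^\gamma\shO_X\to\Gr_{\Vt}^{\gamma+1}\shO_X\big)$$
has support of positive dimension, or $\infty$ if there is none. It is at least the minimal exponent of $f$ on the complement of any finite set. In particular $\kappa_f\ge\at_f$, and $\kappa_f=\infty$ for isolated singularities.

\begin{intro-theorem}\label{main}
For every $f$ and $\alpha$ as above, we have
$$\gl(f,\alpha)\le\max\big\{0,\ \lfloor\sigma_f-\alpha\rfloor,\ \min\{\ell_D,n-1\}-\lceil\kappa_f+\alpha\rceil\big\}.$$
Conversely, if $\sigma_f-\alpha$ is an integer, then $\gl(f,\alpha)\ge\sigma_f-\alpha$.
\end{intro-theorem}

We will see that $\sigma_f\le\ell_D-\at_f$. The theorem therefore contains $(*)$, with the dimension replaced by the analytic spread, as in the Brian\c{c}on--Skoda theorem.

\begin{intro-corollary}\label{spread}
If $D$ is reduced, then $\gl(f,\alpha)\le\ell_D-\lceil\at_f+\alpha\rceil$.
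\end{intro-corollary}

For isolated singularities the third term in Theorem~\ref{main} disappears, and the result is optimal for each individual $f$.

\begin{intro-corollary}\label{isolated}
Suppose that $D$ has isolated singularities, or more generally that $\sigma_f\ge n-1-\kappa_f$. A real number $c\ge1$ satisfies $\gl(f,\alpha)\le\lfloor c-\alpha\rfloor$ for all $\alpha$ if and only if $c\ge\sigma_f$.
\end{intro-corollary}

In both corollaries the gain over $(*)$ can grow linearly with $n$. In Example~\ref{ex:spread} the bound $n-2$ becomes $2$. In Example~\ref{ex:cusp}, an isolated singularity with $n=12m$, the bound $8m-1$ becomes the exact value $7m-1$.

We can also say, for any singular locus, when the constant $n-\at_f$ is optimal.

\begin{intro-corollary}\label{equality}
Suppose that $\at_f+\alpha$ is an integer smaller than $n$. Then $\gl(f,\alpha)=n-\at_f-\alpha$ if and only if the set $\{x\in D\mid\at_{f,x}=\at_f\}$ has an isolated point $x$ at which $-\at_f$ is a simple root of $\widetilde b_{f,x}(s)$.
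\end{intro-corollary}

For instance, suppose that $n\ge3$ and $(X,D)$ is log canonical. Then $\shO_X(*D)$ is generated at level $n-3$, except when the non-rational locus of $D$ has an isolated point where $-1$ is a simple root of $\widetilde b_{f,x}(s)$. The case of rational singularities is \cite[Corollary~B]{MP4}, and is also due to Kebekus and Schnell \cite{KeS}.

\medskip\noindent
{\bf The exact level.}
Theorem~\ref{main} rests on a description of the generators. It follows quickly from an exact sequence of Davis and Yang \cite{DY}, which refines the main result of \cite{MP3}.

\begin{intro-theorem}\label{exact}
For every $p\ge1$, we have
$$F_p\Mmod(f^{-\alpha})\big/F_1\Dmod_X\cdot F_{p-1}\Mmod(f^{-\alpha})\ \simeq\ \Vt^{p+\alpha}\big/J\cdot\Vt^{p+\alpha-1}.$$
At an isolated singular point $x$, the stalk of this sheaf is $V^{p+\alpha}A_f/fV^{p+\alpha-1}A_f$, where $A_f=\shO_{X,x}/(\partial_1f,\ldots,\partial_nf)$ has the filtration $V$ induced by $\Vt$.
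\end{intro-theorem}

One would like to go beyond Corollary~\ref{isolated} and compute each $\gl(f,\alpha)$ from the spectral pairs of an isolated singularity. For non-isolated singularities, one would like every jump of the level at a point to be accounted for by $H_x$. Both statements are false, even up to a bounded error.

\begin{intro-theorem}\label{negative}
{\rm (i)} For every $k\ge2$, there is a $\mu$-constant family of isolated singularities in which the generation level of $\shO_X(*D)$ jumps by $k-1$.

{\rm (ii)} For every $m\ge2$, there is a reduced polynomial $f$ in $n=2m$ variables, with $H_x=0$ for all $x\in D$, such that $\gl(f,\frac12)$ equals $2m-2$ on $\CC^n$ and $m-1$ on $\CC^n\smallsetminus\{0\}$.
\end{intro-theorem}

The examples in (ii) attain the third term in Theorem~\ref{main}. In general that term is only an upper bound, and when it dominates we have no exact formula other than Theorem~\ref{exact}.

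\medskip\noindent
{\bf Local vanishing and Hodge ideals.}
Let now $D$ be a nonzero reduced divisor on $X$, and let $\Delta$ be a $\QQ$-divisor with support $D$ and coefficients in $(0,1]$. Choose a log resolution $\mu\colon Y\to X$ of $(X,D)$ that does not modify $X\smallsetminus D$, and put $E=(\mu^*D)_{\rm red}$. Let $r(\Delta)$ be the largest $q$ such that
$$R^q\mu_*\big(\Omega_Y^p(\log E)\otimes\shO_Y(-\lceil\mu^*\Delta\rceil)\big)\neq0\quad\text{for some } p .$$
By \cite[Theorem~10.1]{MP2}, the generation level is obtained by allowing only $p=n-q$. Hence $\gl(f,\alpha)\le r(\alpha D)$ when $f$ defines $D$. We compute $r(\Delta)$ from the projective dimensions of the Hodge ideals $I_k$ of the complementary divisor.

\begin{intro-theorem}\label{vanishing}
If $\Delta'=(1+\epsilon)D-\Delta$ with $0<\epsilon\ll1$ rational, then
$$r(\Delta)=\max_{k\ge0}\big\{\pd I_k(\Delta')-k\big\}.$$
Moreover, $\pd I_k(\Delta')\le\ell_D-1$ for all $k$.
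\end{intro-theorem}

\begin{intro-corollary}\label{vanishing2}
Let $D$ be reduced and singular.

{\rm (i)} We have $r(\alpha D)\le\ell_D-\lceil\at_D+\alpha\rceil$, with equality if $D$ has isolated singularities.

{\rm (ii)} If $X=\PP^n$ and $D$ has degree $d$, then
$$r(\alpha D)\le\ell_D-\lceil \ell_D/d+\alpha\rceil\le n-\lceil n/d+\alpha\rceil .$$
\end{intro-corollary}

Part (i) strengthens \cite[Corollary~F]{MP4}. It also shows that for isolated singularities the right-hand side of $(*)$ is the exact threshold for local vanishing in \emph{all} form degrees. Part (ii) makes no assumption on the singular locus, and is sharp for cones over smooth hypersurfaces. For a non-normal cubic and $\alpha=1$ it gives generation at level $\lfloor 2n/3\rfloor-1$, where $(*)$ gives $n-2$.

\medskip\noindent
{\bf Vanishing cycles.}
The idea of bounding generation levels through the self-duality of vanishing cycles is due to Saito \cite{Sai94}, and we use it in the form involving $\sExt$ sheaves given in \cite{MP4}. Three further points lead to Theorem~\ref{main}. Only the cokernel of $N$ on the vanishing cycles contributes generators. The largest quotient of this cokernel with finite support contributes exactly the primitive exponents. For the remaining part, the Cohen--Macaulay property of Hodge modules bounds the relevant projective dimensions by $\ell_D$.

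Theorem~\ref{vanishing} is proved independently, by Grothendieck duality on the resolution. For a related use of twisted log forms, to describe the minimal exponent, see \cite{CM}.

\section{Preliminaries}

\subsection{The microlocal $V$-filtration}\label{scn:V}
Let $B=\bigoplus_{i\ge0}\shO_X\partial_t^i\delta$ be the $\Dmod$-module direct image of $\shO_X$ under the graph embedding of $f$. We have $t\delta=f\delta$, and $\xi\delta=-\xi(f)\partial_t\delta$ for a vector field $\xi$ on $X$. We put
$$F_pB=\bigoplus_{i\le p}\shO_X\partial_t^i\delta,$$
which is $F_{p+1}$ in the indexing of \cite{MP4} and \cite{DY}. The Kashiwara--Malgrange filtration $V^\bullet B$ is indexed so that $\partial_tt-a$ is nilpotent on $\Gr_V^aB$.

The microlocal $V$-filtration of \cite{Sai94}, \cite{Sai16} is a decreasing filtration of $\shO_X$ by coherent ideals $\Vt^\beta$, characterized by
\begin{equation}\label{eq:Vt}
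\Gr^F_pV^aB=\Vt^{p+a}\cdot\partial_t^p\delta\quad\text{for}\quad p\ge0,\ a\le1 .
\end{equation}
We refer to \cite[\S1.1]{JKSY} for this and for the following properties. There is a positive integer $e$ such that $\Vt^\beta$ depends only on $\lceil e\beta\rceil$. On the graded pieces (\ref{eq:Vt}), a vector field $\xi$ acts as multiplication by $-\xi(f)$, and $\partial_tt$ acts as multiplication by $f$. In particular $J\cdot\Vt^{\beta-1}\subseteq\Vt^\beta$. By \cite[(1.3.8)]{Sai16}, we have
\begin{equation}\label{eq:minexp}
\Vt^\beta=\shO_X\iff\beta\le\at_f .
\end{equation}

The link with the Hodge filtration is \cite[Corollary~1.2]{DY}, which does not require $D$ to be reduced. It gives a $\Dmod_X$-linear map $V^\alpha B\to\Mmod(f^{-\alpha})$ inducing, for all $p$, exact sequences
\begin{equation}\label{eq:DY}
0\longrightarrow F_{p-1}V^\alpha B\xrightarrow{\ \partial_tt-\alpha\ }F_pV^\alpha B\longrightarrow F_p\Mmod(f^{-\alpha})\longrightarrow0 .
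\end{equation}
(The result is stated there for $B[1/f]$, which has the same filtered module $V^\alpha$ since $\alpha>0$.)

\subsection{Vanishing cycles and duality}\label{scn:phi}
The filtered $\Dmod_X$-module
$$\Phi=\bigoplus_{0\le a<1}\Phi_a,\qquad \Phi_a=\Gr_V^aB,$$
underlies the mixed Hodge module of vanishing cycles of $f$, up to a shift of $F$ on each summand. It is supported on the singular locus of $D$. The summand $\Phi_a$ corresponds to the eigenvalue $e^{-2\pi ia}$, and $N$ acts on it as a nonzero multiple of $\partial_tt-a$. If $i_x$ is the inclusion of a point of $D$, then $H^0i_x^*\Phi=H_x$.

By a \emph{subquotient} of $\Phi$ we mean a subquotient as a mixed Hodge module with an action of the semisimple part of the monodromy. Such an $\Mmod$ decomposes as $\bigoplus_a\Mmod_a$. For $\beta=p+a$, with $p\in\ZZ$ and $0\le a<1$, we set
$$G^\beta(\Mmod)=\Gr^F_p\Mmod_a\quad\text{and}\quad Q^\beta(\Mmod)=\coker\big(\shT_X\otimes G^{\beta-1}(\Mmod)\to G^\beta(\Mmod)\big),$$
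where $\shT_X$ is the tangent sheaf. Morphisms of mixed Hodge modules are strict, so $G^\beta$ is exact and $Q^\beta$ is right exact. Put
$$\Cmod=\coker N\quad\text{and}\quad\Kmod=\ker N.$$
Since $G^\beta(\Phi)=\Gr^\beta_{\Vt}\shO_X$ by (\ref{eq:Vt}), the strictness of $N$ gives
\begin{equation}\label{eq:CK}
G^\gamma(\Kmod)=K^\gamma\quad\text{and}\quad Q^\beta(\Cmod)=\Vt^\beta\big/\big(\Vt^{>\beta}+J\cdot\Vt^{\beta-1}\big).
\end{equation}
For isolated singularities, this relation between $N$ and multiplication by $f$ goes back to Varchenko \cite{Var}; see also \cite{SS}.

The graded pieces of the de Rham complex of $\Mmod$ are the complexes
$$\DR^\beta(\Mmod)=\big[G^{\beta-n}(\Mmod)\to\Omega_X^1\otimes G^{\beta-n+1}(\Mmod)\to\cdots\to\omega_X\otimes G^\beta(\Mmod)\big]$$
in degrees $-n,\ldots,0$. Thus $\mathcal H^0\DR^\beta(\Mmod)=\omega_X\otimes Q^\beta(\Mmod)$. In the standard indexing for Hodge modules, $\DR^\beta$ is $\Gr^F_{-q}\DR$ of the $\lambda$-eigenmodule, with $q=\lfloor n-\beta\rfloor$ and $\lambda=e^{-2\pi i\beta}$; see \cite[(1.1.11)]{JKSY}. In particular, if $\Mmod=(i_x)_*H$ is supported at a point, then
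\begin{equation}\label{eq:point}
\DR^\beta(\Mmod)\simeq(i_x)_*\Gr_F^{\lfloor n-\beta\rfloor}H_\lambda,\quad\text{in degree }0 .
\end{equation}

Vanishing cycles are self-dual by \cite[Theorem~1.6]{Sai89}. The dual of the $\lambda$-eigenmodule is the $\lambda^{-1}$-eigenmodule, Tate twisted by $w=n-1$ if $\lambda\ne1$ and by $w=n$ if $\lambda=1$. Under this duality $N$ is self-adjoint up to sign; see also \cite[5.2.3]{Sai88} and \cite[2.6]{Sai90}. The dual of a subquotient $\Mmod$ is therefore identified with a subquotient $\Mmod^*$, and $\Cmod^*=\Kmod$. The graded de Rham complex commutes with duality \cite[\S2.4]{Sai88}. As $\lfloor n-\beta\rfloor+\lfloor\beta\rfloor=w$, we get
\begin{equation}\label{eq:dual}
\DR^\beta(\Mmod)\simeq\derR\sHom_{\shO_X}\big(\DR^{n-\beta}(\Mmod^*),\omega_X[n]\big).
\end{equation}

For a coherent sheaf, $\pd$ denotes the maximum of the projective dimensions of its stalks. The next lemma is a restatement of the duality criterion of \cite{MP4}.

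\begin{lemma}\label{criterion}
If $\Mmod$ is a subquotient of $\Phi$ and $Q^\beta(\Mmod)\ne0$, then there is $\gamma$ such that
$$G^\gamma(\Mmod^*)\ne0\quad\text{and}\quad\beta\le\pd G^\gamma(\Mmod^*)-\gamma .$$
\end{lemma}

\begin{proof}
By (\ref{eq:dual}), we have $\sExt^n(\DR^{n-\beta}(\Mmod^*),\omega_X)\neq0$. The term of $\DR^{n-\beta}(\Mmod^*)$ in degree $j-n$ is $\Omega_X^j\otimes G^{j-\beta}(\Mmod^*)$. Hence $\sExt^j(G^{j-\beta}(\Mmod^*),\shO_X)\ne0$ for some $j$, and we take $\gamma=j-\beta$.
\end{proof}

\subsection{Projective dimension}\label{scn:pd}
The following lemma is analogous to the case of equality in Burch's inequality \cite{Bur} between the analytic spread of an ideal and the depths of its powers.

\begin{lemma}\label{pd}
Let $(\Mmod,F)$ be a direct summand of a filtered $\Dmod_X$-module underlying a mixed Hodge module. Suppose that all fibers of its characteristic variety over $X$ have dimension at most $\ell$.

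{\rm (i)} We have $\pd\Gr^F_k\Mmod\le\ell$ for all $k$.

{\rm (ii)} If some element of $\mathfrak m_x$ acts bijectively on $\Mmod_x$, then $\pd (F_k\Mmod)_x\le\ell-1$ for all $k$.
\end{lemma}

\begin{proof}
By \cite[Lemme~5.1.13]{Sai88}, $P=\Gr^F_\bullet\Mmod$ is a Cohen--Macaulay sheaf on $T^*X$, whose support has pure dimension $n$. For a closed point $x$, the ideal generated by $\mathfrak m_x$ cuts out a subset of codimension at least $n-\ell$ in this support. Its grade on $P$ is therefore at least $n-\ell$. Hence
$$\bigoplus_kH^i_x(\Gr^F_k\Mmod)=H^i_{\mathfrak m_x}(P)=0\quad\text{for}\quad i<n-\ell,$$
and (i) follows from the Auslander--Buchsbaum formula.

The same vanishing shows that the maps $H^i_x(F_k\Mmod)\to H^i_x(F_{k+1}\Mmod)$ are injective for $i\le n-\ell$. Their direct limit is $H^i_x(\Mmod)$, which is zero under the hypothesis of (ii). Thus $(F_k\Mmod)_x$ has depth at least $n-\ell+1$.
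\end{proof}

\begin{lemma}\label{fibers}
The hypotheses of Lemma~\ref{pd} on $(\Mmod,F)$ hold with $\ell=\ell_D$ for $\Mmod(f^{-\alpha})$ and for the summands $\Mmod_a$ of every subquotient of $\Phi$.
\end{lemma}

\begin{proof}
These are summands of mixed Hodge modules; for $\Mmod(f^{-\alpha})$ see \cite[\S2]{MP2}. It suffices to bound the fibers for $\Mmod(f^{-\alpha})$ and $\Phi$. In both cases, (\ref{eq:Vt}) and (\ref{eq:DY}) show that the associated graded module $P$ is a graded module over the Rees algebra $\bigoplus_kJ^k$, and that ${\rm Sym}\,\shT_X$ acts through the map $\xi\mapsto-\xi(f)\in J$. Since $P$ is finitely generated over ${\rm Sym}\,\shT_X$, it is finitely generated over the Rees algebra.

For $x\in D$, the dimension of the fiber over $x$ is determined by the growth of the Hilbert function of $P/\mathfrak m_xP$. This is a finite graded module over $\bigoplus_kJ^k/\mathfrak m_xJ^k$, so the dimension is at most $\ell_D$. Outside $D$ the fibers are finite.
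\end{proof}

\section{Main results}

\subsection{Generators of the Hodge filtration}
We write $T^\beta=\Vt^\beta/J\cdot\Vt^{\beta-1}$, and $(\partial f)=(\partial_1f,\ldots,\partial_nf)$.

\begin{proof}[Proof of Theorem~\ref{exact}]
Passing to graded pieces in (\ref{eq:DY}) gives $F_0\Mmod(f^{-\alpha})\simeq\Vt^\alpha$ and
$$\Gr^F_p\Mmod(f^{-\alpha})\simeq\Vt^{p+\alpha}/f\Vt^{p+\alpha-1}\quad\text{for}\quad p\ge1 .$$
Under these isomorphisms a vector field $\xi$ acts by $-\xi(f)$. The cokernel of $\shT_X\otimes\Gr^F_{p-1}\to\Gr^F_p$ is therefore $T^{p+\alpha}$, which is the first assertion.

For the second, we may assume that $x$ is the only singular point of $D$. Consider the complexes
$$L^\beta=\big[\Vt^{\beta-n}\to\Omega_X^1\otimes\Vt^{\beta-n+1}\to\cdots\to\omega_X\otimes\Vt^\beta\big]$$
in degrees $-n,\ldots,0$, with differential $-df\wedge$. For $\beta>0$, the quotient $L^0/L^\beta$ is a finite iterated extension of complexes $\DR^\gamma(\Phi)$. By (\ref{eq:point}) these have cohomology only in degree $0$, so $\mathcal H^0(L^\beta)\to\mathcal H^0(L^0)$ is injective. At $x$, this says that $\Vt^\beta/(\partial f)\Vt^{\beta-1}$ maps isomorphically onto $V^\beta A_f$. Dividing by the image of $f\Vt^{\beta-1}$, we get $T^\beta_x\simeq V^\beta A_f/fV^{\beta-1}A_f$.
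\end{proof}

The sheaf $T^\beta$ depends only on $\lceil e\beta\rceil$, and Hodge filtrations are good. Theorem~\ref{exact} thus shows that $T^\beta=0$ for $\beta\gg0$. On the other hand, $T^\beta=\shO_X/J\ne0$ for $\beta\le\at_f$. We can therefore define
\begin{equation}\label{eq:rho}
\rho_f=\max\{\beta\mid T^\beta\ne0\}\ \ge\ \at_f .
\end{equation}
The second part of the next statement is parallel to \cite[Corollary~1.1d]{JKSY}, which deals with $(\partial f)$ and $\Phi$ in place of $J$ and $\Cmod$.

\begin{proposition}\label{rho}
We have $\gl(f,\alpha)\le\max\{0,\lfloor\rho_f-\alpha\rfloor\}$. Moreover, $\rho_f$ is the largest $\beta$ with $Q^\beta(\Cmod)\ne0$. If $Q^\beta(\Cmod)\ne0$ and $\beta-\alpha\in\ZZ$, then $\gl(f,\alpha)\ge\beta-\alpha$.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem~\ref{exact}. By (\ref{eq:CK}), $Q^\beta(\Cmod)$ is the cokernel of $T^{\beta+\epsilon}\to T^\beta$ for $0<\epsilon\ll1$. It thus vanishes for $\beta>\rho_f$, and equals $T^\beta$ for $\beta=\rho_f$. Whenever it is nonzero, so is $T^\beta$. The last assertion then follows from Theorem~\ref{exact} if $\beta-\alpha\ge1$, and is trivial otherwise.
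\end{proof}

\subsection{Proof of the main result}
It remains to estimate $\rho_f$.

\begin{proposition}\label{key}
We have $\rho_f\le\ell_D-\at_f$ and
$$\sigma_f\ \le\ \rho_f\ \le\ \max\big\{\sigma_f,\ \min\{\ell_D,n-1\}-\kappa_f\big\}.$$
Moreover, $Q^\beta(\Cmod)\ne0$ for every primitive exponent $\beta$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{pd} and \ref{fibers}, we have $\pd G^\gamma(\Mmod)\le\ell_D$ for every subquotient $\Mmod$ of $\Phi$. By (\ref{eq:minexp}), $G^\gamma(\Mmod)=0$ for $\gamma<\at_f$. Lemma~\ref{criterion}, applied to $\Cmod$ and $\beta=\rho_f$, now gives $\rho_f\le\ell_D-\at_f$.

Next, consider the exact sequence of subquotients
$$0\to\Cmod'\to\Cmod\to\Cmod_0\to0,\quad\text{where}\quad\Cmod_0=\bigoplus_x(i_x)_*H^0i_x^*\Cmod$$
is the largest quotient $\Dmod_X$-module of $\Cmod$ with finite support. The functor $H^0i_x^*$ is right exact, so $H^0i_x^*\Cmod=H_x/NH_x$. By (\ref{eq:point}), $Q^\beta(\Cmod_0)\ne0$ if and only if $\beta$ is a primitive exponent. The exact sequence
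$$Q^\beta(\Cmod')\to Q^\beta(\Cmod)\to Q^\beta(\Cmod_0)\to0$$
gives the last assertion, and hence $\sigma_f\le\rho_f$. It also reduces the upper bound to showing that
$$Q^\beta(\Cmod')\ne0\quad\text{implies}\quad\beta\le\min\{\ell_D,n-1\}-\kappa_f .$$

By the maximality of $\Cmod_0$, the $\Dmod_X$-module $\Cmod'$ has no nonzero quotient with finite support. Its dual $\Kmod'=(\Cmod')^*$ is then a quotient of $\Kmod$ with no nonzero submodule of finite support. In particular, no nonzero local section of $\Kmod'$ has finite support.

Suppose that $Q^\beta(\Cmod')\neq 0$. Lemma~\ref{criterion} provides $\gamma$ with $G^\gamma(\Kmod')\ne0$ and $\beta\le\pd G^\gamma(\Kmod')-\gamma$. Let $\gamma_0$ be the least element of $\gamma+\ZZ$ with $G^{\gamma_0}(\Kmod')\ne0$. This sheaf is the first nonzero step of the Hodge filtration on a summand of $\Kmod'$, hence a subsheaf of $\Kmod'$. It therefore has positive depth at every closed point, so
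$$\pd G^{\gamma_0}(\Kmod')\le n-1 .$$
For the same reason its support has positive dimension. As it is a quotient of $K^{\gamma_0}$, we conclude that $\gamma_0\ge\kappa_f$.

If $\gamma=\gamma_0$, we obtain $\beta\le\min\{\ell_D,n-1\}-\kappa_f$. Otherwise $\gamma\ge\kappa_f+1$, and
$$\beta\le\ell_D-1-\kappa_f\le\min\{\ell_D,n-1\}-\kappa_f. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of Corollaries~\ref{spread} and \ref{isolated}]
Both assertions of the theorem follow by combining Propositions~\ref{rho} and \ref{key}.

By (\ref{eq:rho}) and Proposition~\ref{key}, we have $\at_f\le\ell_D/2$. If $D$ is reduced, then $J$ has height at least $2$, so $\ell_D\ge2$ and
\begin{equation}\label{eq:nonneg}
\ell_D-\at_f\ge\ell_D/2\ge1 .
\end{equation}
The bound in Corollary~\ref{spread} is thus nonnegative, and it follows from $\rho_f\le\ell_D-\at_f$.

Under the hypothesis of Corollary~\ref{isolated} we have $\rho_f=\sigma_f$, so every $c\ge\max\{1,\sigma_f\}$ has the stated property. If $c<\sigma_f$, choose $\alpha$ with $\sigma_f-\alpha\in\ZZ$. Then $\gl(f,\alpha)\ge\sigma_f-\alpha>\lfloor c-\alpha\rfloor$.
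\end{proof}

\begin{proof}[Proof of Corollary~\ref{equality}]
Write $\at=\at_f$. Since $\rho_f\le n-\at$, Proposition~\ref{rho} shows that the equality in question holds if and only if $Q^{n-\at}(\Cmod)\ne0$. The complex $\DR^{\at}(\Kmod)$ consists of the single sheaf $\omega_X\otimes K^{\at}$. By (\ref{eq:dual}), the condition is therefore $\sExt^n(K^{\at},\shO_X)\ne0$. In other words, $K^{\at}$ must have a nonzero section with finite support.

Write $\at=p+a$, with $p\in\ZZ$ and $0\le a<1$. Then $F_{p-1}\Phi_a=0$, and $F_p\Phi_a\simeq\shO_X/\Vt^{>\at}$ is generated by the class of $u=\partial_t^p\delta$. By (\ref{eq:minexp}), its support is $W=\{x\in D\mid\at_{f,x}=\at\}$. The sections of $\Phi$ supported on $W$ form a mixed Hodge submodule. On this submodule the reduced ideal of $W$ lowers the Hodge filtration by one, by \cite[Lemme~3.2.6]{Sai88}. Hence $F_p\Phi_a\simeq\shO_W$, with $W$ reduced.

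It follows that $K^{\at}=F_p\Phi_a\cap\ker N$ has a nonzero section supported at $x$ if and only if $x$ is isolated in $W$ and $N$ kills the class of $u$ near $x$. Since $u\in V^aB$, the nilpotency order of $N$ on this class is the multiplicity of $-a$ as a root of the local $b$-function $b_u(s)$ of $u$. By \cite[Proposition~6.12]{MP3}, $\widetilde b_{f,x}(s-p)$ divides $b_u(s)$, which divides $(s+1)\widetilde b_{f,x}(s-p)$. As $a\ne1$, this multiplicity is that of $-\at$ in $\widetilde b_{f,x}(s)$.
\end{proof}

\subsection{Local vanishing}
In this subsection $D$ is reduced. For an effective $\QQ$-divisor $\Gamma$ with support $D$, put
$$S^p(\Gamma)=\derR\mu_*\big(\Omega_Y^p(\log E)\otimes\shO_Y(-\lceil\mu^*\Gamma\rceil)\big).$$
Locally we can write $\Gamma=c\cdot{\rm div}(h)$. The Hodge ideals are then defined by $F_k\Mmod=I_k(\Gamma)\otimes\shO_X(kD)h^{-c}$, where $\Mmod=\Mmod(h^{-c})$; see \cite[\S4]{MP2}. In \cite[\S\S6--8]{MP2}, $(\Mmod,F)$ is described as the direct image of a twisted logarithmic de Rham complex on $Y$. The graded de Rham complex commutes with proper direct images \cite[2.3.7]{Sai88}, so for every $k\ge0$ we have
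\begin{equation}\label{eq:log}
S^{n-k}(\Gamma)\simeq\big[\Omega_X^{n-k}\otimes\Gr^F_0\Mmod\to\Omega_X^{n-k+1}\otimes\Gr^F_1\Mmod\to\cdots\to\omega_X\otimes\Gr^F_k\Mmod\big],
\end{equation}
in degrees $0,\ldots,k$. Forms of negative degree are understood to be zero.

\begin{proof}[Proof of Theorem~\ref{vanishing}]
The statement is local, so we assume that $D={\rm div}(f)$. Let $\Mmod$ be the module attached to $\Gamma=\Delta'$, and abbreviate $\Gr_k=\Gr^F_k\Mmod$. For small $\epsilon$ we have
$$\lceil\mu^*\Delta'\rceil=\mu^*D+E-\lceil\mu^*\Delta\rceil .$$
The pairing $\Omega_Y^p(\log E)\otimes\Omega_Y^{n-p}(\log E)\to\omega_Y(E)$ is perfect, and $\mu^*D$ is principal. Grothendieck duality thus gives
$$S^k(\Delta)\simeq\derR\sHom\big(S^{n-k}(\Delta'),\omega_X\big).$$
Consequently, for an integer $r$, we have $r(\Delta)\le r$ if and only if
\begin{equation}\label{eq:cond}
\sExt^q\big(S^{n-k}(\Delta'),\omega_X\big)=0\quad\text{for all}\quad q>r,\ k\ge0 .
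\end{equation}

We claim that (\ref{eq:cond}) holds if and only if $\pd\Gr_j\le r+j$ for all $j\ge0$. The term of degree $j$ in (\ref{eq:log}) contributes to (\ref{eq:cond}) through $\sExt^{q+j}(\Gr_j,\shO_X)$, so these inequalities are sufficient. Conversely, assume (\ref{eq:cond}), and suppose inductively that the inequalities hold for $j<k$. Let $S'$ be the complex (\ref{eq:log}) with its last term removed. We have an exact sequence
$$\sExt^q\big(S^{n-k}(\Delta'),\omega_X\big)\to\sExt^{q+k}(\Gr_k,\shO_X)\to\sExt^{q+1}(S',\omega_X).$$
The outer terms vanish for $q>r$, hence $\pd\Gr_k\le r+k$. This proves the claim.

By the sequences $0\to F_{k-1}\Mmod\to F_k\Mmod\to\Gr_k\to0$, the inequalities $\pd\Gr_k\le r+k$ hold for all $k$ if and only if $\pd F_k\Mmod\le r+k$ for all $k$. Since $F_k\Mmod\simeq I_k(\Delta')$, the formula for $r(\Delta)$ follows.

For the last assertion, note that $\Mmod$ corresponds to the derived direct image of a rank one local system on $X\smallsetminus D$. The Euler characteristics of the stalks of this direct image do not depend on the local system, and they determine its characteristic cycle \cite[Chapter~IX]{KaS}. Hence $\Mmod$ has the same characteristic variety as $\shO_X(*D)$. Lemmas~\ref{pd}(ii) and \ref{fibers} give the desired bound at the points of $D$. Elsewhere the Hodge ideals are trivial.
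\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanishing2}]
Put $\alpha'=1-\alpha+\epsilon$ and $I_k=I_k(\alpha'D)$. Both bounds are nonnegative, by (\ref{eq:nonneg}) and since $\ell_D,d\ge2$. In applying Theorem~\ref{vanishing}, we therefore only need to consider those $k$ with $I_k\ne\shO_X$.

(i) By \cite[Corollary~C]{MP3}, $I_k=\shO_X$ if and only if $\at_D\ge k+\alpha'$. The first nontrivial $I_k$ thus has index $k_0=\lceil\at_D+\alpha\rceil-1$, and $r(\alpha D)\le\ell_D-1-k_0$. For isolated singularities, $\ell_D=n$ and $\shO_X/I_{k_0}$ has finite support. Hence $\pd I_{k_0}=n-1$, and equality holds.

(ii) The vanishing theorem for Hodge ideals on $\PP^n$ states that
$$H^i\big(\PP^n,I_k(j)\big)=0\quad\text{for}\quad i>0\ \text{ and }\ j>(k+\alpha')d-n-1 .$$
This follows from \cite[Theorem~1.7(3)]{DY}, which gives the vanishing for the graded pieces and strengthens earlier results of Musta\c{t}\u{a}--Popa and B.~Chen.

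Let $I$ be the saturated homogeneous ideal of $I_k$, let $\mathfrak n$ be the irrelevant ideal, and put $b=\lfloor(k+1-\alpha)d\rfloor$. Then all $H^i_{\mathfrak n}(I)$ vanish in degrees $\ge b-n$. Tensoring $\derR\Gamma_{\mathfrak n}(I)\to I$ with the Koszul complex on the $n+1$ variables gives a quasi-isomorphism. It follows that all ${\rm Tor}_i(I,\CC)$ vanish in degrees $\ge b+1$. As $I$ is a proper ideal, ${\rm Tor}_i(I,\CC)$ lives in degrees $\ge i+1$. The number $c=\pd I_k+1$ therefore satisfies $c\le b\le(k+1-\alpha)d$, as well as $c\le\ell_D$. We conclude that
$$\pd I_k-k=c-(k+1)\le c-\frac cd-\alpha\le\ell_D-\frac{\ell_D}{d}-\alpha. \qedhere$$
\end{proof}

\subsection{Examples and proof of Theorem~\ref{negative}}
Isolated singularities are considered here in a small neighborhood of the singular point. We use that, in a finite-dimensional representation of $\mathfrak{sl}_2$, the raising operator is injective on the negative weight spaces, and its image contains the positive weight spaces.

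\begin{example}\label{ex:spread}
Let $f=\sum_{i=0}^dy_iu^iv^{d-i}$ with $d\ge3$, so that $n=d+3$. Since $f\in(u,v)^d$, we have $\at_f\le2/d$, and $(*)$ gives $\gl(f,1)\le n-2$. The ideal $J=(u,v)^d+(f_u,f_v)$ is integral over $(u^d,v^d,f_u,f_v)$. Hence $\ell_D\le4$, and Corollary~\ref{spread} gives $\gl(f,1)\le2$.
\end{example}

\begin{example}\label{ex:cusp}
The singularity $g=xyz+x^4+y^4+z^4$ has spectral numbers $1$ and $2$, each with multiplicity one, and $\frac54,\frac32,\frac74$, each with multiplicity three. It is not quasihomogeneous, so the class of $g$ spans $V^2A_g$. We can thus split $V$ by a grading of the vector space
$$A_g=\CC\cdot1\oplus\CC\cdot g\oplus W,$$
with $1$ and $g$ in degrees $1$ and $2$, and $W$ in degrees $\frac54,\frac32,\frac74$. Multiplication by $g$ kills $g$ and $W$. It is the raising operator of an $\mathfrak{sl}_2$-action with weights $-1$, $1$, $0$ on the three summands.

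Let $f$ be the sum of $4m$ copies of $g$ in disjoint variables, so that $n=12m$ and $\at_f=4m$. By the Thom--Sebastiani theorem \cite{SS}, \cite{MSS}, the filtration $V$ on $A_f=A_g^{\otimes4m}$ is split by the total grading. Multiplication by $f$ has degree $1$ and is the raising operator of the tensor product.

A homogeneous vector of weight $\le0$ has degree at most $\frac74\cdot4m=7m$, so everything of higher degree lies in $fA_f$. The summand $W^{\otimes4m}$ contains nonzero vectors of degree $7m$ and meets $fA_f$ trivially. Hence $V^\beta A_f\ne fV^{\beta-1}A_f$ exactly when $\beta\le7m$. We obtain $\sigma_f=\rho_f=7m$ and $\gl(f,\alpha)=7m-1$ for all $\alpha$, whereas $(*)$ gives $8m-1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{negative}]
(i) Choose pairwise coprime integers $a_1,\ldots,a_{k-1}\ge3$, with product $A'$, such that $\sum_{i<k}1/a_i=b/A'<1/2$. Since $b$ is prime to $A'$, the equation $cA'-a_k(A'-b)=1$ has positive integer solutions with $a_k$ arbitrarily large. We fix one with $c\le a_k-2$. Then $a_1,\ldots,a_k$ are pairwise coprime. Put
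$$A=a_1\cdots a_k,\qquad s=\sum_i1/a_i<1,\qquad m=2kA+1,\qquad e_0=(m-1)s\in\ZZ .$$
If $x_i$ has weight $1/a_i$, the monomial $z=x_1\cdots x_{k-1}x_k^c$ has weight $1+1/A$.

Take $m$ groups of $k$ variables $x_{ij}$, so that $n=km$, and let $z_j$ be the monomial $z$ in the $j$-th group. Set
$$f_0=\sum_{i,j}x_{ij}^{a_i},\qquad Z=\sum_jz_j,\qquad f_\tau=f_0+\tau Z .$$
This family is semiquasihomogeneous, hence $\mu$-constant. Grade $R=A_{f_0}$ by giving a monomial of weight $w$ the degree $w+ms$. The degrees lie in $\frac1A\ZZ$, the extreme ones are $ms$ and $n-ms$, and multiplication pairs $R_\gamma$ perfectly with $R_{n-\gamma}$. By \cite{Sai88b} and \cite[\S2.2]{JKSY}, the filtration $V$ on $A_{f_\tau}$ is the filtration by this degree, and $\Gr_VA_{f_\tau}=R$.

Since $f_0=0$ in $R$ and $n-ms=n-e_0-s$, Theorem~\ref{exact} gives $\gl(f_0,1)=n-e_0-2$. We show that $\gl(f_\tau,1)=n-e_0-k-1$ for $\tau\ne0$.

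We first locate the integral degrees. The monomial $\prod x_{ij}^{u_{ij}}$ has degree $\sum_i(m+\sum_ju_{ij})/a_i$. This is an integer if and only if $\sum_ju_{ij}\equiv-1$ modulo $a_i$ for every $i$. The least integral degree in $R$ is therefore $e_0+k$, and the largest is $\beta_0=n-e_0-k$.

Next, we claim that multiplication by $Z$ is injective on $R_\gamma$ for $\gamma\le e_0+k$. Monomials in these degrees have weight less than $k$, so they involve fewer than $kA<m/2$ of the groups. Write multiplication by $Z$ as $Z'+Z''$, where $Z'$ multiplies a monomial by the sum of the $z_j$ over the groups it does not involve. Then $Z'$ raises the number of groups involved by one, while $Z''$ preserves it. By considering the terms involving the most groups, it suffices to show that $Z'$ is injective on the span of the monomials involving fewer than $m/2$ groups.

On the tensor factor of $R$ belonging to the $j$-th group, consider the $\mathfrak{sl}_2$-action for which $1,z_j$ span the standard representation, with raising operator $1\mapsto z_j$, and all other monomials are invariant. Then $Z'$ is the raising operator on $R$. Monomials involving fewer than $m/2$ groups have negative $\mathfrak{sl}_2$-weight, and the claim follows. By duality,
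$$Z\colon R_{\gamma-1-1/A}\to R_\gamma\quad\text{is surjective for}\quad\gamma\ge\beta_0 .$$

The Euler relation gives $f_\tau=-\tau Z/A$ in $A_{f_\tau}$. Hence $f_\tau V^{\beta_0-1}\subseteq V^{>\beta_0}\ne V^{\beta_0}$. If $\beta>\beta_0$ is an integer, then $R_\beta=0$, and the surjectivity above gives $V^\beta=V^{\beta+1/A}=f_\tau V^{\beta-1}$. By Theorem~\ref{exact}, $\gl(f_\tau,1)=\beta_0-1$, as required.

(ii) Let $f=g(x)h(y)$, where $g=\sum_{i=1}^mx_i^{a_i}$ and $h=\sum_{i=1}^my_i^{b_i}$, and the $2m$ exponents are pairwise coprime and at least $2m$. Then $\at_g,\at_h\le\frac12$. By Theorem~\ref{exact}, both $\Mmod(g^{-1/2})$ and $\Mmod(h^{-1/2})$ have generation level $m-1$ at the origin and $0$ elsewhere. External products of mixed Hodge modules commute with direct images \cite{Sai90}, so $\Mmod(f^{-1/2})$ is the external product of these two filtered modules. Its associated graded module is the tensor product of theirs, and hence generation levels add. This gives the two values in the statement.

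Let $U$ be the complement of $D$ in a small neighborhood of a point $P\in D$. Let $\mathbf L_\lambda$ be the pullback by $f$ of the rank one local system on $\CC^*$ with monodromy $\lambda$. By the Wang sequence, $H_P\neq 0$ if and only if $H^n(U,\mathbf L_\lambda)\ne0$ for some $\lambda$. By the K\"unneth formula, this group is the tensor product of the analogous groups $H^m$ for $g$ and $h$. It can thus be nonzero only if $P=0$ and $\lambda$ is a monodromy eigenvalue on the top Milnor cohomology of both $g$ and $h$. These eigenvalues are nontrivial roots of unity, of order dividing $\prod a_i$ and $\prod b_i$ respectively, so there is no such $\lambda$.
\end{proof}

\end{document}
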